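\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}

\title{Stochastic symplectic ice without the caduceus relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Zhong's functional equations for the reflecting and the absorbing-and-emitting stochastic symplectic ice. The idea is to compare the two models. Their normalized double-row operators have the same commutator up to an explicit scalar factor. Both commutators are invariant under an involution of the spectral parameter, while the factor is not, so both commutators vanish. The preliminary relations are proved by multiplying $2\times 2$ triangular block matrices. No R-matrix, caduceus relation, reflection equation or computer calculation is used.
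\end{abstract}

\section{Introduction}\label{Sect.1}

Symmetries of the partition function of a solvable lattice model are traditionally proved by Baxter's method (\cite{Bax}), in which an R-matrix is moved across the lattice by the Yang-Baxter equation. When the rows are joined in pairs by U-turns, the R-matrices also have to pass the boundary. The relation that allows this is the reflection equation, from which Sklyanin (\cite{Skl}) derived the commutation relations of double-row operators.

For the six-vertex model with U-turn boundary, this method was used by Tsuchiya (\cite{Tsu}) and Kuperberg (\cite{Kup}), and by Motegi (\cite{Mot}) for general wavefunctions. It has since been applied to many models related to Cartan type C (see e.g. \cite{Iva,WZ,BGS}), often with the reflection equation in the form of the ``caduceus relation''. This relation gives the symmetry under permutations of the spectral parameters, and a second one, the ``fish relation'', gives the symmetry under their inversion.

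Two stochastic models of this kind, the reflecting and the absorbing-and-emitting stochastic symplectic ice, were introduced by Zhong (\cite{Zho}). The main theorem about them, \cite[Theorem 2.3]{Zho}, states that the normalized partition functions are invariant under the hyperoctahedral group. Its proof uses five sets of Yang-Baxter equations, together with a caduceus relation and a fish relation for each model. The Yang-Baxter equations and the caduceus relations are verified by computer. For later work on stochastic vertex models with a boundary, we refer to \cite{Zho2} for colored models, and to \cite{GGMW} for general boundary weights, where commutativity is obtained along the lines of \cite{Skl}.

The purpose of this paper is to prove \cite[Theorem 2.3]{Zho} in full, directly from the Boltzmann weights (see Theorem \ref{Main} below). The colored models of \cite{Zho} are not considered here. We reverse the order of the argument in \cite{Zho}, proving the inversion symmetry first and \emph{deducing} the permutation symmetry from it. Let $\bS(x)$ and $\bT(x)$ be the normalized double-row operators of the two models. By regrouping eight terms, we show that
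\begin{equation*}
[\bT(x),\bT(y)]=r(x)r(y)\,[\bS(x),\bS(y)]
\end{equation*}
for an explicit scalar function $r$. The inversion preserves $\bS$ and $\bT$ but not $r$, which forces both sides to be zero.

The two preliminary lemmas are known in substance, and we include complete proofs. Lemma \ref{Exchange} restates the commutation relations between two of the generators of the Yang-Baxter algebra (see e.g. \cite{KBI} or \cite[Section 3]{BP}), and its inductive proof takes the place of the Yang-Baxter equation. Lemma \ref{Crossing} is the crossing symmetry of the six-vertex model; a version for the top row is used in \cite{Zho}. Writing a double-row operator in terms of two single-row operators, and obtaining its inversion symmetry in this way, is also standard (see e.g. \cite{Skl,FK} and \cite[Section 2]{Mot}). From this point on, the standard method still has to verify a reflection equation for each cap and carry R-matrices through four rows. The comparison of commutators removes that step for both models at once. We have not found this argument in the literature.

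Section \ref{Sect.2.1} recalls the models, and Sections \ref{Sect.2.2}-\ref{Sect.2.3} contain the two lemmas. The functional equations are stated and proved in Section \ref{Sect.2.4}.

\section{Row operators for stochastic symplectic ice}\label{Sect.2}

In this section, we express both models through two row operators and derive the functional equations. The parameter $q$ and the spectral parameters are treated as indeterminates. For a spectral parameter $x$, we write
\begin{equation*}
x'=q+1-\frac1x,\qquad \bar x=\frac1{x'}.
\end{equation*}
Since $1/x+1/\bar x=q+1$, the substitution $x\mapsto\bar x$ is an involution. We also let
\begin{equation}\label{rho}
\rho(x,y)=1-(q+1)y+qxy=\frac{y}{\bar y}\,(qx\bar y-1).
\end{equation}

\subsection{The models}\label{Sect.2.1}

We follow \cite[Section 2.1]{Zho}. Each edge of the lattice carries a spin $+$ or $-$, and each vertex is of type $\Gamma$ or $\Delta$. Figure \ref{Weights} lists the nonzero Boltzmann weights.

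\begin{figure}[h]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
\text{Spins} & {+}{+}{+}{+} & {-}{-}{-}{-} & {+}{-}{+}{-} & {-}{+}{-}{+} & {-}{+}{+}{-} & {+}{-}{-}{+}\\
\hline
\Gamma\text{ weight} & 1 & 1 & x & qx & 1-qx & 1-x\\
\hline\hline
\text{Spins} & {+}{+}{+}{+} & {-}{-}{-}{-} & {+}{-}{+}{-} & {-}{+}{-}{+} & {-}{-}{+}{+} & {+}{+}{-}{-}\\
\hline
\Delta\text{ weight} & 1 & 1 & x' & x'/q & 1-x' & 1-x'/q\\
\hline
\end{array}
\]
\caption{Weights with spectral parameter $x$; spins are listed in the order left, top, right, bottom}
\label{Weights}
\end{figure}

The lattice has $L$ columns, numbered from the right, and $n$ pairs of rows, numbered from the bottom. The $i$th pair consists of a $\Gamma$ row above a $\Delta$ row, both with spectral parameter $z_i$. The left boundary spin is $-$ for a $\Gamma$ row and $+$ for a $\Delta$ row. A cap of weight $1$ joins the right ends of each pair. Its two spins must be equal in the \emph{reflecting} model and opposite in the \emph{absorbing-and-emitting} model. All top boundary spins are $+$. Given a partition $\lambda=(\lambda_1,\dots,\lambda_{n'})$ with $\lambda_1+n'\leq L$, the bottom boundary spin is $-$ exactly in the columns $\lambda_i+n'+1-i$. In the reflecting model, $n'=n$.

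The partition function is the sum, over all assignments of the remaining spins, of the product of the weights. With $z=(z_1,\dots,z_n)$, it is denoted by $Z(\mathcal S_{n,L,\lambda,z})$ for the reflecting model and by $Z(\mathcal T_{n,L,\lambda,z})$ for the absorbing-and-emitting model.

\subsection{The row operators and the exchange relations}\label{Sect.2.2}

A row with fixed spins at its two ends defines an operator on the vector space with basis $\{+,-\}^L$. Its matrix entry from $\mu$ to $\nu$ is the partition function of the row with top spins $\mu$ and bottom spins $\nu$. Let $A(x)$ and $B(x)$ be the operators of a $\Gamma$ row with spectral parameter $x$, left spin $-$, and right spin $-$ and $+$, respectively. Let $N$ be the diagonal operator that counts $-$ spins. At a $\Gamma$ vertex, the left and top edges carry as many $-$ spins as the right and bottom edges, so
\begin{equation}\label{grading}
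q^NA(x)=A(x)q^N,\qquad q^NB(x)=qB(x)q^N.
\end{equation}

For $L=0$ we have $A=1$ and $B=0$. We mark by a hat the operators obtained after adding one column on the right. They are $2\times2$ block matrices, whose columns and rows are indexed by the new top and bottom spin respectively, in the order $+,-$. Figure \ref{Weights} gives
\begin{equation}\label{rec}
\hat A(x)=\begin{pmatrix} qxA(x)&(1-x)B(x)\\ 0&A(x)\end{pmatrix},\qquad
\hat B(x)=\begin{pmatrix} B(x)&0\\ (1-qx)A(x)&xB(x)\end{pmatrix}.
\end{equation}

A word in $A$ and $B$ is regarded as a function whose $k$th argument goes into the $k$th letter. For example, $(AB)(x,y)=A(x)B(y)$ and $(BA)(x,y)=B(x)A(y)$.

\begin{lemma}\label{Exchange}
The following four functions of $(x,y)$ are symmetric:
\begin{equation*}
AA,\qquad BB,\qquad P=AB+BA,\qquad Q=\frac{qAB-BA}{\rho(x,y)}.
\end{equation*}
\end{lemma}

\begin{proof}
We use induction on $L$, the case $L=0$ being clear. Assume the statement for $L$ columns, and let
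\begin{equation*}
E=qx(1-y)AB+(1-x)BA,\qquad W=BA+xQ.
\end{equation*}
From $(q+1)AB=P+\rho(x,y)Q$ and $(q+1)BA=qP-\rho(x,y)Q$, we get
\begin{align*}
(q+1)E&=q(1-xy)P-\rho(x,y)\rho(y,x)Q,\\
(q+1)W&=qP-\bigl(1-(q+1)(x+y)+qxy\bigr)Q.
\end{align*}
Hence $E$ and $W$ are symmetric. Multiplying the matrices (\ref{rec}) gives
\begin{align*}
\hat A\hat A&=\begin{pmatrix} q^2xy\,AA&E\\ 0&AA\end{pmatrix},&
\hat B\hat B&=\begin{pmatrix} BB&0\\ (1-qxy)P-E&xy\,BB\end{pmatrix},\\
\hat P&=\begin{pmatrix} E+qxyP&(1-xy)BB\\ (1-q^2xy)AA&P-E\end{pmatrix},&
\hat Q&=\begin{pmatrix} qW&-BB\\ qAA&W-P\end{pmatrix},
\end{align*}
where the second line comes from the products
\begin{align*}
\hat A\hat B&=\begin{pmatrix} qxAB+(1-x)(1-qy)BA&(1-x)y\,BB\\ (1-qy)AA&yAB\end{pmatrix},\\
\hat B\hat A&=\begin{pmatrix} qyBA&(1-y)BB\\ (1-qx)qy\,AA&(1-qx)(1-y)AB+xBA\end{pmatrix}.
\end{align*}
Every block of $\hat A\hat A$, $\hat B\hat B$, $\hat P$ and $\hat Q$ is symmetric in $x,y$, which completes the induction.
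\end{proof}

\subsection{The crossing relation}\label{Sect.2.3}

Let $\Delta_\pm(x)$ be the operator of a $\Delta$ row with spectral parameter $x$, left spin $+$ and right spin $\pm$. The following lemma expresses these operators through $A$ and $B$.

\begin{lemma}\label{Crossing}
We have
\begin{equation*}
(q\bar x)^L\Delta_+(x)=A(\bar x)q^N,\qquad -(q\bar x)^L\Delta_-(x)=B(\bar x)q^N.
\end{equation*}
\end{lemma}

\begin{proof}
For $L=0$ we have $\Delta_+=1$ and $\Delta_-=0$. Adding a column on the right and multiplying its $\Delta$ weights by $q\bar x=q/x'$, we obtain
\begin{align*}
q\bar x\,\hat\Delta_+&=\begin{pmatrix} q\bar x\Delta_+&(1-\bar x)(-\Delta_-)\\ 0&\Delta_+\end{pmatrix}\begin{pmatrix}1&0\\0&q\end{pmatrix},\\
-q\bar x\,\hat\Delta_-&=\begin{pmatrix} -\Delta_-&0\\ (1-q\bar x)\Delta_+&\bar x(-\Delta_-)\end{pmatrix}\begin{pmatrix}1&0\\0&q\end{pmatrix}.
\end{align*}
The first factors are the matrices (\ref{rec}) at $\bar x$, with $(\Delta_+,-\Delta_-)$ in place of $(A,B)$. Since $q^{\hat N}=\operatorname{diag}(q^N,q\cdot q^N)$, the lemma follows by induction on $L$.
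\end{proof}

\subsection{Functional equations for the partition functions}\label{Sect.2.4}

We can now prove the main result, which is \cite[Theorem 2.3]{Zho}.

\begin{theorem}\label{Main}
The quotients
\begin{equation}\label{quot}
\frac{Z(\mathcal S_{n,L,\lambda,z})}{\prod_{i=1}^n z_i^L\bigl(1-(q+1)z_i+qz_i/z_i'\bigr)}
\qquad\text{and}\qquad
\frac{Z(\mathcal T_{n,L,\lambda,z})}{\prod_{i=1}^n z_i^L}
\end{equation}
are unchanged when $z_1,\dots,z_n$ are permuted, and when any $z_i$ is replaced by $1/z_i'$.
\end{theorem}

Define the normalized double-row operators
\begin{equation*}
\bS(x)=\frac{\Delta_+(x)B(x)+\Delta_-(x)A(x)}{x^L\rho(\bar x,x)},\qquad
\bT(x)=\frac{\Delta_+(x)A(x)+\Delta_-(x)B(x)}{x^L}.
\end{equation*}
In each numerator, the two terms correspond to the two states of the cap. Moreover, $\rho(\bar x,x)=1-(q+1)x+qx/x'$. The quotients (\ref{quot}) are therefore the matrix entries of $\bS(z_1)\cdots\bS(z_n)$ and $\bT(z_1)\cdots\bT(z_n)$ from the top boundary to the bottom boundary. Thus Theorem \ref{Main} is a consequence of the next two propositions.

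\begin{proposition}\label{Inversion}
We have $\bS(\bar x)=\bS(x)$ and $\bT(\bar x)=\bT(x)$.
\end{proposition}

\begin{proposition}\label{Commutation}
We have $\bS(x)\bS(y)=\bS(y)\bS(x)$ and $\bT(x)\bT(y)=\bT(y)\bT(x)$.
\end{proposition}

\subsubsection{Proof of Proposition \ref{Inversion}}

\begin{proof}
By Lemma \ref{Crossing} and (\ref{grading}),
\begin{equation}\label{ST}
\bS(x)=(qx\bar x)^{-L}\,Q(\bar x,x)\,q^N,\qquad
\bT(x)=(qx\bar x)^{-L}\,(AA-qBB)(\bar x,x)\,q^N.
\end{equation}
By Lemma \ref{Exchange}, both expressions are symmetric in $x$ and $\bar x$.
\end{proof}

\subsubsection{Proof of Proposition \ref{Commutation}}

The idea is to subtract four rows of one model from four rows of the other. In the difference, the parameters of the two middle rows can be exchanged.

\begin{proof}
Consider the function of four arguments
\begin{equation}\label{F}
F=(AA-qBB)(AA-q^3BB)-q\,(qAB-BA)(qAB-BA).
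\end{equation}
By (\ref{ST}) and (\ref{grading}),
\begin{equation}\label{diff}
\bT(x)\bT(y)-\rho(\bar x,x)\rho(\bar y,y)\,\bS(x)\bS(y)=(q^2x\bar xy\bar y)^{-L}\,F(\bar x,x,\bar y,y)\,q^{2N}.
\end{equation}
Grouping the eight words in (\ref{F}) by their first and last letters, we find
\begin{equation*}
F=A(AA+q^2BB)A+q^2B(AA+q^2BB)B-q^3A(AB+BA)B-qB(AB+BA)A.
\end{equation*}
By Lemma \ref{Exchange}, $F$ is therefore symmetric in its two middle arguments. Hence $F(\bar x,x,\bar y,y)=F(\bar x,\bar y,x,y)$, which by (\ref{F}) equals
\begin{equation*}
(AA-qBB)(\bar x,\bar y)\cdot(AA-q^3BB)(x,y)-q\,\rho(\bar x,\bar y)\rho(x,y)\,Q(\bar x,\bar y)\,Q(x,y).
\end{equation*}
This expression is symmetric in $x$ and $y$. Indeed, each of its four operator factors is symmetric by Lemma \ref{Exchange}, and (\ref{rho}) gives
\begin{equation*}
\rho(\bar x,\bar y)\rho(x,y)=(q\bar xy-1)(qx\bar y-1).
\end{equation*}
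So the left side of (\ref{diff}) is symmetric in $x$ and $y$, that is,
\begin{equation}\label{comm}
[\bT(x),\bT(y)]=\rho(\bar x,x)\rho(\bar y,y)\,[\bS(x),\bS(y)].
\end{equation}

Now replace $x$ by $\bar x$ in (\ref{comm}). By Proposition \ref{Inversion}, neither commutator changes. Subtracting the resulting identity from (\ref{comm}), we obtain
\begin{equation*}
0=(q+1)(\bar x-x)\,\rho(\bar y,y)\,[\bS(x),\bS(y)].
\end{equation*}
The scalar factor is a nonzero rational function. Therefore $[\bS(x),\bS(y)]=0$, and then $[\bT(x),\bT(y)]=0$ by (\ref{comm}).
\end{proof}

This completes the proof of Theorem \ref{Main}. As identities of rational functions, the functional equations hold at all numerical values of the parameters for which both sides are defined, including $q=-1$. We also note that the top boundary spins played no role in the argument, so the theorem remains true for an arbitrary top boundary.

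\end{document}
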